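\documentclass[a4paper,11pt]{amsart}
\usepackage[left=2.7cm,right=2.7cm,top=3.5cm,bottom=3cm]{geometry}
\usepackage{amsthm,amssymb,amsmath}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{propo}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmAp}{Theorem A'}
\newtheorem*{thmB}{Theorem B}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\hg}{\mathbf{g}}
\newcommand{\hf}{\mathbf{f}}
\newcommand{\fe}{\mathfrak{e}}
\newcommand{\fl}{\mathfrak{l}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\Fr}{\mathrm{Fr}}
\newcommand{\Eu}{\mathrm{E}}
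\newcommand{\imp}{\mathrm{imp}}
\newcommand{\cyc}{\mathrm{cyc}}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\pr}{pr}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Fil}{Fil}
\DeclareMathOperator{\Reg}{Reg}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\Eis}{Eis}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\ord}{ord}

\begin{document}

\title[The Darmon--Lauder--Rotger conjecture at inert primes]{Beilinson--Flach elements, elliptic units and the Darmon--Lauder--Rotger conjecture at inert primes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Darmon, Lauder and Rotger conjectured that a special value of the Hida--Rankin $p$-adic $L$-function of two weight one forms $g$ and $h$ is a quotient of $p$-adic regulators. They proved this for theta series of an imaginary quadratic field in which $p$ splits, and Rivero and Rotger proved it when $h$ is the dual of $g$. We prove the conjecture when $g$ is a cuspidal theta series of an imaginary quadratic field in which $p\geq 5$ is inert and $h$ is any other theta series of that field. The formula is exact up to sign and puts no condition on the tame conductors. It extends to all cyclotomic twists, so that in the adjoint case it describes the whole $p$-adic $L$-function, of which the theorem of Rivero and Rotger gives one value. The Hida family through $g$ has no complex multiplication, and Katz's $p$-adic $L$-function is not available. We approximate $h$ by non-ordinary theta series, compare Beilinson--Flach elements with elliptic units, and determine the resulting periods by means of the six exponentials theorem and congruences at auxiliary primes.
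\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Rivero and Rotger \cite[Theorem A]{RR1} proved the conjecture of Darmon, Lauder and Rotger \cite[Conjecture 1.2]{DLR1} for the pair formed by a weight one cusp form and its dual. This article concerns forms with complex multiplication by a field in which $p$ is inert. For these we remove the requirement that the two forms be dual to each other, and we pass from one special value to the whole cyclotomic line.

Fix embeddings of $\bar\Q$ into $\C$ and $\bar\Q_p$. They determine a complex conjugation $\sigma_\infty$ and a decomposition group $G_{\Q_p}$, in which we choose an arithmetic Frobenius $\Fr_p$. Let $g\in S_1(N,\chi_g)$ be a newform, with dual form $g^*$ and Artin representation $V_g$. Let $h$ be a second newform of weight one, cuspidal or Eisenstein. Let $p\geq 5$ be a prime dividing neither level, and write $\alpha,\beta$ and $\alpha_h,\beta_h$ for the roots of the Hecke polynomials at $p$. We assume that
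\begin{enumerate}
\item[(H)] $\alpha\neq\beta$, and $V_g$ is not induced from a real quadratic field in which $p$ splits.
\end{enumerate}

The Hida family through the $p$-stabilization $g_\alpha$ gives rise to the Hida--Rankin $p$-adic $L$-function $L_p(g_\alpha,h,s)$, which has no critical points. If $h\neq g^*$, then
\[
L_p(g_\alpha,h,0)=(1-\beta\alpha_h)(1-\beta\beta_h)\cdot I_p(g_\alpha,h),
\]
where $I_p(g_\alpha,h)$ is the value of an improved $p$-adic $L$-function (see \S\ref{sec:improved}).

For $h\neq g^*$ the space of units $(\bar\Z^\times\otimes V_g\otimes V_h)^{G_\Q}$ has dimension two. Apply $\log_p$ and project onto $V_g^\alpha\otimes V_h$, where $V_g=V_g^\alpha\oplus V_g^\beta$ is the decomposition under $\Fr_p$. Let $\Reg_p(g_\alpha,h)$ be the determinant of the resulting map in $\bar\Q$-rational bases. Let $u_{\alpha\otimes\bar\beta}$ be the component along $\Hom(V_g^\beta,V_g^\alpha)$ of a generator of the line $(\bar\Z^\times\otimes\ad^0(g))^{G_\Q}$. Expressed in terms of $p$-adic $L$-values (cf.\ \cite[Lemma 4.2]{DLR1} and \cite{RR2}), the conjecture says that $L_p(g_\alpha,h,0)$ is an algebraic multiple of $\Reg_p(g_\alpha,h)/\log_p(u_{\alpha\otimes\bar\beta})$. We consider it in the sharper form
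\begin{equation}\label{conj}
I_p(g_\alpha,h)=\frac{\Reg_p(g_\alpha,h)}{\log_p(u_{\alpha\otimes\bar\beta})}\pmod{\bar\Q^\times},
\end{equation}
which retains its content when the Euler factor vanishes.

For cuspidal $g$ there are two main earlier results. In \cite[\S 4]{DLR1} the conjecture is proved for theta series of an imaginary quadratic field in which $p$ splits. There the Hida family consists of theta series, and its $p$-adic $L$-function factors in terms of Katz's. The case $h=g^*$, where the regulator also involves a $p$-unit, is the theorem of \cite{RR1}; a second proof is given in \cite{Ri}. That case rests on a pole of the improved $p$-adic $L$-function, which is absent for every other $h$. Maksoud \cite{Ma2} has recently treated dual pairs of Eisenstein series.

From now on $K$ is an imaginary quadratic field in which $p$ is \emph{inert}. Let $\cX$ be the group of finite order characters of $G_K$ that are unramified at $p$. We write $\chi'$ for the $\Gal(K/\Q)$-conjugate of a character $\chi$, and $\theta(\chi)$ for its theta series. We call $\psi\in\cX$ \emph{admissible} if $\theta(\psi)$ is cuspidal and satisfies (H). Since $\beta=-\alpha$, this is automatic when $(\psi/\psi')^2\neq1$.

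\begin{thmA}
Let $g=\theta(\psi)$ with $\psi$ admissible. Then \eqref{conj} holds for every theta series $h=\theta(\xi)\neq g^*$ with $\xi\in\cX$.
\end{thmA}

The algebraic factor can be determined. For a finite order character $\chi\neq1$ of $G_K$, let $u_\chi\in\bar\Z^\times\otimes\bar\Q$ be the elliptic unit characterized by
\[
\sigma u_\chi=\chi(\sigma)^{-1}u_\chi\quad(\sigma\in G_K),\qquad \log\|u_\chi\|=L'(\chi,0),
\]
where $\|\cdot\|$ is the square of the complex absolute value. Put $x_\chi=\log_p(u_\chi)$ and
\[
\phi=\psi/\psi',\qquad \nu=\psi\xi(p\cO_K),\qquad \sigma_p=\sigma_\infty\Fr_p\in G_K,\qquad \gamma_\psi=\psi'(\sigma_p)/\alpha .
\]
The two regulators in \eqref{conj} are then represented by
\begin{equation}\label{defR}
R(\psi,\xi)=x_{\psi\xi}\,x_{\psi\xi'}-\gamma_\psi^2\,x_{\psi'\xi}\,x_{\psi'\xi'},\qquad
R(\psi)=x_\phi-\gamma_\psi^2\,x_{\phi^{-1}} .
\end{equation}

\begin{thmAp}
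Under the assumptions of Theorem A,
\[
I_p(g_\alpha,h)=\pm\,C_g\,\Big(1-\frac{1}{p^2\nu}\Big)\,\frac{R(\psi,\xi)}{R(\psi)},
\]
where $C_g\in\bar\Q^\times$ is the explicit constant \eqref{Cg}, which does not depend on $h$.
\end{thmAp}

The same constant governs the rest of the $p$-adic $L$-function. We identify Dirichlet characters with their restrictions to $G_K$ when they multiply characters of $G_K$.

\begin{thmB}
Let $g=\theta(\psi)$ and $h=\theta(\xi)$ with $\psi$ and $\xi$ admissible; the case $h=g^*$ is allowed. For every Dirichlet character $\eta$ of conductor $p^m>1$, with Gauss sum $G(\eta)$,
\[
L_p(g_\alpha,h,\eta)=\pm\,C_g\,\frac{G(\eta)^2}{(p^2\nu)^m}\,\frac{R(\psi,\xi\eta^{-1})}{R(\psi)} .
\]
\end{thmB}

These values determine $L_p(g_\alpha,h,s)$ up to a sign on each component of weight space. For $h=g^*$ and $\eta$ even, formula \eqref{cyclo} below turns Theorem B into
\[
L_p(g_\alpha,g^*,\eta)=\pm\frac{C_g}{4R(\psi)}\cdot L_p(\eta,1)\cdot L(\chi_K\eta^{-1},0)\cdot\frac{G(\eta)}{p^m}\big(x_{\phi\eta^{-1}}-\gamma_\psi^2\,x_{\phi^{-1}\eta^{-1}}\big).
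\]
Here $\chi_K$ is the quadratic character of $K$. This is the inert counterpart of the factorization proved for split primes in \cite[\S 6.2]{RR1}. The second and third factors are values of Kubota--Leopoldt functions. The last one takes the place of Katz's function, and has the shape of the values of Maksoud's plus and minus measures \cite{Ma1}.

\begin{remark}
We do not prove the conjecture for arbitrary pairs. The method needs elliptic units for $V_g\otimes V_h$, and it says nothing about exotic forms. We do not determine the signs, and the restriction $p\ge5$ comes from \cite{KLZ}. On the other hand, no regulator or $\cL$-invariant is assumed to be non-zero. This matters here, since the inert case is the dihedral case in which \cite[\S 5.3]{RR1} leaves open the non-vanishing of the adjoint $\cL$-invariant.
\end{remark}

The proof has three steps.

\medskip\noindent
{\bf (I)} The form $h$ is a $p$-adic limit of non-ordinary theta series $h_n$ of large weight. The Beilinson--Flach element of $(g,h_n)$ satisfies two reciprocity laws. One involves a critical $L$-value and expresses the element in terms of elliptic units; the other then computes the $p$-adic $L$-value. Nakamura's local $\varepsilon$-isomorphism \cite{Na} allows us to take the limit. In \S\ref{sec:BF} we obtain Theorems A' and B up to two unknown periods, $P(\psi)$ and $c(\xi)$.

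\medskip\noindent
{\bf (II)} In weights $(1,1)$ the roles of $g$ and $h$ can be exchanged. This gives $c(\psi)=\pm c(\xi)$ whenever two regulators are non-zero. The strong six exponentials theorem provides enough such pairs to make $c(\xi)^2$ constant, with few exceptions (\S\ref{sec:constant}).

\medskip\noindent
{\bf (III)} We twist $\xi$ by characters of large $p$-power order ramified at one auxiliary prime. The resulting congruences remove the exceptions and the trivial zeros. For $h=g^*$ they relate $P(\psi)$ to the derivative of a Frobenius eigenvalue at the auxiliary prime, which is computed in \S\ref{sec:deform}. This derivative replaces the $\cL$-invariant of \cite{RR1}, and can be made non-zero by choosing the prime, except when $\phi^2=1$. In that case we use the Ferrero--Greenberg formula.

\medskip
Several of these ideas have precedents. The two reciprocity laws for a Coleman family and a weight one form are compared in \cite{BDV}. Beilinson--Flach elements in weight one are compared with circular units in \cite{Das}, and with regulators in \cite{RR2}; the period $P(\psi)$ is essentially that of \cite{DR}. Local $\varepsilon$-isomorphisms for CM deformations at inert primes are studied in \cite{BKOY}. The six exponentials theorem is applied to $\cL$-invariants in \cite{BtD} and \cite{Ma1}. Avoiding trivial zeros by auxiliary twists goes back to Wiles \cite{Wi}.

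\section{Preliminary concepts}

Galois representations have coefficients in $\bar\Q_p$, and Hecke eigenvalues are traces of arithmetic Frobenius elements. We fix an isomorphism $\C\simeq\bar\Q_p$ compatible with our embeddings; it serves only to absorb complex periods into constants. Weight space $\cW$ is the space of characters of $\Z_p^\times$, written additively, so that $j+\eta$ is the character $a\mapsto a^j\eta(a)$. The letter $\eta$ always denotes a Dirichlet character of conductor $p^m\geq1$, and we put
\[
\Eu_\eta(a)=\frac{1-(pa)^{-1}}{1-a}\quad\text{if }\eta=1,\qquad \Eu_\eta(a)=G(\eta)(pa)^{-m}\quad\text{if }\eta\neq1 .
\]

\subsection{Hida families}

By (H) and \cite[Theorem 1.1]{BeDi}, the eigencurve is \'etale over $\cW$ at $g_\alpha$. Hence there is a Hida family $\hg$ through $g_\alpha$ over a small closed disc $U\ni1$, cut out by an idempotent of the ordinary Hecke algebra over $\cO(U)$. Let $\alpha_k$ be its $U_p$-eigenvalue. For an integer $k\geq3$ in $U$, let $g_k$ be the associated newform of level $N$. The dual family $\hg^*$ has specializations $g_k^*$ and $U_p$-eigenvalue $\alpha_k^*=\alpha_k/\chi_g(p)$.

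The Galois representation $V_\hg$ is free of rank two over $\cO(U)$, with determinant $\chi_g\varepsilon_{\cyc}^{k-1}$. Its restriction to $G_{\Q_p}$ has a submodule $V_\hg^+$ of rank one, and the quotient $V_\hg^-$ is unramified with Frobenius eigenvalue $\alpha_k$. The inertia group $I_\ell$ at $\ell\neq p$ acts through a finite quotient. Indeed, a non-zero monodromy operator would force the ratio of the Frobenius eigenvalues to be $\ell^{\pm1}$ on all of $U$, and this fails at $k=1$.

Let $M$ be a multiple of $N$ prime to $p$, and let $\Phi$ be a family over $U$ of $p$-adic modular forms of weight $k$ and tame level $M$. Define $\pr(\Phi)\in\cO(U)$ by taking the trace to level $N$, then the ordinary projection, and then the coefficient of $\hg^*$. The first two operations preserve integrality of $q$-expansions. Therefore
\begin{equation}\label{bounded}
\pr\circ\, U_p=\alpha_k^*\pr,\qquad \text{and the norm of $\pr$ is bounded independently of $M$.}
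\end{equation}
The same holds at each single weight $k\in U$. We write $\pr^*$ for the functional obtained by exchanging $\hg$ and $\hg^*$.

\subsection{The Hida--Rankin $p$-adic $L$-function}

Let $f$ be a newform of weight $l\geq1$ and level $N_f$ prime to $p$, which has weight one or is a theta series of $K$. Take $M=NN_f$ and $\zeta_M=e^{2\pi i/M}$. In the normalization of \cite[\S 2]{Lo}, Hida's function \cite{Hi} on $U\times\cW$ is
\begin{gather}
L_p^{\imp}(\hg,f)(k,s)=M^{k+l-2s-2}\pr\big(f\cdot\Eis(k,l,s)\big),\label{defL}\\
\Eis(k,l,s)=\sum_{p\nmid dd'}d^{\,s-l}\,d'^{\,k-1-s}\big(\zeta_M^{d}+(-1)^{k-l}\zeta_M^{-d}\big)q^{dd'}.\nonumber
\end{gather}
It interpolates the imprimitive Rankin series $L^{\imp}(g_k,f,s)=\fe(k,s)L(g_k\otimes f,s)$, where
\[
\fe(k,s)=\prod_{\ell\mid M}\det\Big(1-\ell^{-s}\Fr_\ell\ \Big|\ (V_\hg\otimes V_f)^{I_\ell}\big/\big(V_\hg^{I_\ell}\otimes V_f^{I_\ell}\big)\Big).
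\]
Only primes dividing both levels contribute to $\fe$. By purity,
\begin{equation}\label{purity}
\fe(k,j+\eta)\neq0\quad\text{for integers $k\geq 1$ in $U$ and $j\neq(k+l-2)/2$.}
\end{equation}
We put $L_p(\hg,f)=L_p^{\imp}(\hg,f)/\fe$ and $L_p(g_\alpha,f,s)=L_p(\hg,f)(1,s)$. The latter is a quotient of bounded functions on $\cW$. For integers $l\leq j<k$, \cite[Proposition 2.10]{Lo} gives
\begin{equation}\label{interp}
L_p(\hg,f)(k,j+\eta)=\Omega(g_k)\frac{\Gamma(j)\Gamma(j-l+1)}{i^{\,l}(2\pi)^{2j+1-l}}\,
\Eu_\eta\Big(\frac{\alpha_k\alpha_f}{p^j}\Big)\Eu_\eta\Big(\frac{\alpha_k\beta_f}{p^j}\Big)L^{(p)}(g_k\otimes f\otimes\eta^{-1},j).
\end{equation}
Here $L^{(p)}$ omits the Euler factor at $p$. The non-zero constant $\Omega(g_k)=\Omega(g_k^*)$ is independent of $f$, $j$ and $\eta$. The computation behind the imprimitive formula uses only that $f$ has level $M$, has a nebentype and is an eigenvector of $T_p$. It therefore applies to Eisenstein series and to old eigenforms as well.

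For $\eta=1$, the complex functional equation preserves the shape of \eqref{interp}. By density,
\begin{equation}\label{FE}
L_p(\hg,f)(k,s)=\epsilon(k,s)\,L_p(\hg^*,f^*)(k,k+l-1-s).
\end{equation}
Up to sign, $\epsilon(k,s)$ is the product of the local $\epsilon$-factors at the primes $\ell\neq p$. It is an invertible analytic function (cf.\ \cite[\S 6]{De}). If $l=1$, then \eqref{purity} and \eqref{FE} show that $L_p(\hg,f)$ is regular at every point $(1,\eta)$, including $(1,0)$.

\subsection{Improved $p$-adic $L$-functions}\label{sec:improved}

For $h$ of weight one, put
\[
\cE(k)=\Big(1-\frac{\alpha_h}{\alpha_k^*}\Big)\Big(1-\frac{\beta_h}{\alpha_k^*}\Big),\qquad
\hat L_p(\hg,h)(k)=\frac{L_p(\hg,h)(k,k-1)}{\cE(k)} .
\]
The next result is essentially Hida's \cite{Hi}. We give the proof because we need integrality and the exact residue. Let $N_{\ad}$ be the conductor of $V_g\otimes V_{g^*}$, and let $\fe_g\in\bar\Q^\times$ be the value $\fe(1,1)$ for the pair $(g,g^*)$.

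\begin{propo}\label{improved}
\begin{enumerate}
\item[(a)] There is a family $E_M$ of weight $k-1$ and tame level $M$, depending only on $M$ and with $q$-expansion of norm at most $1$, such that
\[
\fe(k,k-1)\,\hat L_p(\hg,h)(k)=M^{1-k}\pr(hE_M).
\]
\item[(b)] If $h\neq g^*$, then $\hat L_p(\hg,h)$ is regular at $k=1$. If $h=g^*$, it has a simple pole there, with residue
\[
\Res_g=\pm\frac{\alpha}{\alpha-\beta}\cdot\frac{(1-p^{-1})\sqrt{N_{\ad}}}{N^2\,\fe_g}.
\]
\end{enumerate}
\end{propo}

\begin{proof}
Let $V$ be the operator $q\mapsto q^p$, and let $E$ be a family of weight $k-1$ with $U_pE=tE$. We have $U_p(Vy_1\cdot y_2)=y_1\cdot U_py_2$ and $U_ph=a_p(h)h-\chi_h(p)Vh$. With \eqref{bounded} these give
\[
\alpha_k^*\pr(E\cdot Vh)=t\pr(Eh),\qquad \alpha_k^*\pr(VE\cdot h)=a_p(h)\pr(Eh)-\chi_h(p)\pr(E\cdot Vh).
\]
Hence
\begin{equation}\label{deplete}
\pr\big(h\cdot(1-tV)E\big)=(1-t\alpha_h/\alpha_k^*)(1-t\beta_h/\alpha_k^*)\pr(hE).
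\end{equation}

For (a), take the ordinary Eisenstein family
\[
E_M=\int_{\Z_p^\times}a^{k-2}\,d\mu(a)+\sum_{p\nmid d,\ d'\geq1}d^{\,k-2}(\zeta_M^d+\zeta_M^{-d})q^{dd'},
\]
where $\mu$ has Amice transform $\zeta_M(1+T)/(1-\zeta_M(1+T))$. This measure is integral because $1-\zeta_M$ is a $p$-adic unit. Since $U_pE_M=E_M$ and $(1-V)E_M=\Eis(k,1,k-1)$, part (a) follows from \eqref{deplete}.

For (b), use \eqref{FE} to pass to $L_p(\hg^*,h^*)(k,1)$. The series $\Eis(k,1,1)$ is the $p$-depletion of
\[
E'_M=\zeta_p(2-k)+\sum_{d\geq1,\ p\nmid d'}d'^{\,k-2}(\zeta_M^d+\zeta_M^{-d})q^{dd'},
\]
where $\zeta_p$ is the $p$-adic zeta function. Only the component of nebentype $\chi_g\chi_h$ contributes, and on it $U_p$ acts by $t=\chi_g\chi_h(p)$. The factor in \eqref{deplete} for $(\hg^*,h^*)$ is then $\cE(k)$ again. Thus
\[
\hat L_p(\hg,h)(k)=\epsilon(k,k-1)\,\fe^*(k,1)^{-1}M^{k-3}\pr^*(h^*E'_M),
\]
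where $\fe^*$ belongs to the dual pair and $\fe^*(1,1)\neq0$. At $k=1$ the family $(1-k)E'_M$ specializes to the constant $1-p^{-1}$. So the pole is at most simple, and its residue is a non-zero multiple of $\pr^*(h^*)$. This vanishes unless $h^*=g$. If $h^*=g$, we may compute with $M=N$, since by \eqref{interp} the function \eqref{defL} depends only on the prime factors of $M$. Then $\pr^*(g)=\alpha/(\alpha-\beta)$, and $\epsilon(1,0)=\pm\sqrt{N_{\ad}}$ by self-duality.
\end{proof}

For $h\neq g^*$ we define $I_p(g_\alpha,h)=\hat L_p(\hg,h)(1)$. For theta series of $K$ one has $\cE(1)=1-\nu$.

\subsection{Elliptic units and regulators}\label{sec:units}

For each admissible $\psi$ we fix one of the two square roots $\alpha$ of $\psi(p\cO_K)$; the choice is arbitrary. Choose a basis $e_1$, $e_2=\sigma_\infty e_1$ of $V_g=\Ind\psi$ on which $G_K$ acts by $\psi$ and $\psi'$. Then $\Fr_pe_1=\alpha\gamma_\psi^{-1}e_2$, $\Fr_pe_2=\alpha\gamma_\psi e_1$ and $\gamma_\psi^2=\phi(\sigma_p)^{-1}$. The linear forms
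\[
\pi_\alpha:\ e_1\mapsto1,\ e_2\mapsto\gamma_\psi,\qquad\qquad \pi_\beta:\ e_1\mapsto1,\ e_2\mapsto-\gamma_\psi
\]
are the projections onto the two Frobenius eigenlines. Let $b_1$, $b_2=\sigma_\infty b_1$ be the analogous basis of $V_h=\Ind\xi$.

Since $\sigma_\infty u_\chi=u_{\chi'}$, a basis of $(\bar\Z^\times\otimes V_g\otimes V_h)^{G_\Q}$ for $h\neq g^*$ is
\[
U_1=u_{\psi\xi}\,e_1\otimes b_1+u_{\psi'\xi'}\,e_2\otimes b_2,\qquad U_2=u_{\psi'\xi}\,e_2\otimes b_1+u_{\psi\xi'}\,e_1\otimes b_2 .
\]
One finds $\det(\pi_\alpha\log_pU_1,\pi_\alpha\log_pU_2)=R(\psi,\xi)$. The unit attached to $\ad^0(g)$ is the endomorphism $e_1\mapsto u_{\phi^{-1}}e_2$, $e_2\mapsto u_\phi e_1$. Evaluating its logarithm at $e_2-\gamma_\psi e_1\in V_g^\beta$ and applying $\pi_\alpha$ gives $R(\psi)$. Hence \emph{Theorem A' implies Theorem A}.

If $\phi^2=1$, then $\phi$ is the restriction of the character $\chi_F$ of a real quadratic field $F$, from which $V_g$ is also induced. By (H), $\gamma_\psi^2=\chi_F(p)=-1$. So $p$ splits in the second imaginary quadratic subfield $K'$ of $KF$.

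\begin{lemma}\label{transc}
\begin{enumerate}
\item[(a)] Let $\psi$ be admissible. Then $R(\psi)\neq0$. Moreover $R(\psi,\psi^{-1}\chi)\neq0$ for every Dirichlet character $\chi$ whose restriction to $G_K$ is not $1$ or $\phi^{\pm1}$.
\item[(b)] For $\chi\neq1$ in $\cX$, put $t_\chi=\chi(\sigma_p)x_\chi/x_{\chi'}$. Then $R(\psi,\xi)=0$ if and only if $t_{\psi\xi}=t_{\psi'\xi}$. If $\chi_0,\chi_1,\chi_2$ are distinct and non-trivial, and $\chi_0\neq\chi_0'$, then $t_{\chi_0},t_{\chi_1},t_{\chi_2}$ are not all equal.
\end{enumerate}
\end{lemma}

\begin{proof}
By the Baker--Brumer theorem \cite{Br}, $\log_p$ is injective on $\bar\Z^\times\otimes\bar\Q$. So the numbers $x_\chi$ are linearly independent over $\bar\Q$. We have $R(\psi,\psi^{-1}\chi)=x_\chi(x_{\phi\chi}-\gamma_\psi^2x_{\phi^{-1}\chi})$, and $\gamma_\psi^2=-1$ if $\phi=\phi^{-1}$. This proves (a).

The first claim of (b) follows from \eqref{defR}. Roy's strong six exponentials theorem \cite{Roy} holds over $\C_p$. It says that a $2\times3$ matrix of $\bar\Q$-linear combinations of logarithms of algebraic numbers has rank two, provided that its rows are linearly independent over $\bar\Q$ and so are its columns. Apply it to the matrix with columns $(\chi_i(\sigma_p)x_{\chi_i},\,x_{\chi_i'})$.
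\end{proof}

We need two further facts on elliptic units. The first is Stark's theorem \cite{St}. For a modulus $\fm\neq1$ prime to $p$, with ray class field $K(\fm)$, there is an $\fm$-unit $\epsilon_\fm\in K(\fm)^\times\otimes\Z_{(p)}$ with Galois-invariant divisor such that
\begin{equation}\label{stark}
\sum_{\sigma}\chi(\sigma)\log\|\sigma\epsilon_\fm\|=L_\fm'(\chi,0)
\end{equation}
for all characters $\chi$ of $\Gal(K(\fm)/K)$. Here $L_\fm$ omits the Euler factors at $\fm$. The denominator of $\epsilon_\fm$ divides the number of roots of unity in $K(\fm)$, which is prime to $p$.

The second is the explicit reciprocity law. Fix an everywhere unramified Hecke character $\lambda$ of $K$ with $\lambda(a\cO_K)=a^w$, for some positive multiple $w$ of $p-1$. After replacing $\lambda$ by a power, we may assume that its $p$-adic avatar is congruent to $1$ modulo $p$. The characters $\lambda^{-n}$ with $n\in p\Z$ are then the specializations of a character with values in a power series ring $\cO[[T]]$. Note that $\lambda\lambda'$ is the $w$-th power of the norm.

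Write $D$ for the de Rham Dieudonn\'e module. For an Artin representation $\cN$ of $G_{\Q_p}$, we identify $D(\cN)=(\bar\Q_p\otimes\cN)^{G_{\Q_p}}$ with $\cN$ by multiplication. Then $D(\cN\otimes W)=\cN\otimes D(W)$ for de Rham $W$, and the Bloch--Kato logarithm of a unit is its $p$-adic logarithm. Over $K_p$ and for $n>0$, the space $\Fil^0D(\chi\lambda^{-n}(1))$ is a line on which $K_p$ acts through our fixed embedding. We identify it in the same way with the line for $\chi=1$, and we choose a basis of the latter.

\begin{propo}[{\cite[\S\S 15.5--15.6 and Proposition 15.9]{Ka}}]\label{kato}
Let $\chi\neq1$ be a finite order character of $G_K$. Elliptic units give classes $z(\chi,n)\in H^1(K,\chi\lambda^{-n}(1))$, unramified outside $p$ and analytic in $n$ near $0$, such that
\[
z(\chi,0)=(1-\chi(p\cO_K))\,u_\chi,\qquad \exp^*z(\chi,n)=C_n\,L^{(p)}(\chi\lambda^{-n},0)\quad(n>0).
\]
Here $\chi(p\cO_K)=0$ if $\chi$ is ramified at $p$, and $C_n\neq0$ is independent of $\chi$.
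\end{propo}

\section{Beilinson--Flach elements and elliptic units}\label{sec:BF}

\subsection{The two reciprocity laws}

The essential feature of the next statement is that each constant depends on only one of the two forms.

\begin{propo}\label{BF}
There are non-zero constants $\Pi(\psi)$, one for each admissible $\psi$, with the following properties. Write $g=\theta(\psi)$.
\begin{enumerate}
\item[(a)] Let $h=\theta(\xi)$ with $\xi$ admissible. Assume that $\nu\neq1$ and $\fe(1,0)\neq0$. Then there is a class $\kappa\in H^1(\Q,V_g\otimes V_h(1))$, unramified outside $p$, with $(\pi_\alpha\otimes\pi_\alpha)\log\kappa=0$ and
\[
(\pi_\alpha\otimes\pi_\beta)\log\kappa=\pm\Pi(\psi)L_p(g_\alpha,h,0),\qquad
(\pi_\beta\otimes\pi_\alpha)\log\kappa=\pm\Pi(\xi)L_p(h_\alpha,g,0).
\]
\item[(b)] Let $f$ be a theta series of $K$ of weight $r+1>3$ and level prime to $p$. Put $W=V_f(1-r)$, and fix bases of the lines $\Fil^0D(W)$ and $D(W)/\Fil^0$. There is a constant $\Pi(f)\neq0$ such that, for all admissible $\psi$ and all $\eta$, there is a class $\kappa\in H^1(\Q,V_g\otimes\eta^{-1}\otimes W)$, unramified outside $p$, with $\exp^*(\pi_\alpha\kappa)=0$ and
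\begin{align*}
\log(\pi_\alpha\kappa)&=\pm\Pi(\psi)\,L_p(g_\alpha,f,r+\eta),\\
\exp^*(\pi_\beta\kappa)&=\pm\Pi(f)\,\Eu_\eta(a)\Eu_\eta(-a)\,L^{(p)}(g\otimes f\otimes\eta^{-1},r),\qquad a=\alpha\alpha_f\,p^{-r}.
\end{align*}
\end{enumerate}
\end{propo}

\begin{proof}
In case (a) put $f=h$, $r=0$, $\eta=1$ and $a=\alpha\alpha_h$. In both cases let $\hf$ be the family through the $p$-stabilization of $f$ with eigenvalue $\alpha_f$. In case (b) it is a Coleman family; the roots $\pm\alpha_f$ are distinct and have non-critical slope $r/2$.

We recall the results of \cite[Propositions 5.2.3, 8.1.7 and 10.1.1, Theorems 8.2.8 and 10.2.2]{KLZ} and \cite[\S\S 5.4 and 7.1]{LZ}. For a Coleman family paired with a Hida family containing a weight one point, see also \cite[\S 6]{Lo} and \cite[\S 2]{BDV}. There is a class $\boldsymbol\kappa$ with values in $V_\hg\hat\otimes V_\hf(1-s)$, unramified outside $p$, which up to sign does not depend on the order of the two families. Its local image in the cohomology of $V_\hg^-\hat\otimes V_\hf^-(1-s)$ is zero. (In case (b), $V_\hf^\pm$ are the graded pieces of the triangulation.) It therefore has components $\boldsymbol\kappa^{-+}$ and $\boldsymbol\kappa^{+-}$, and their Perrin-Riou logarithms satisfy
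\[
\langle\cL(\boldsymbol\kappa^{-+}),\boldsymbol\eta_\hg\otimes\boldsymbol\omega_\hf\rangle=\pm\mathfrak c\,L_p^{\imp}(\hg,\hf),\qquad
\langle\cL(\boldsymbol\kappa^{+-}),\boldsymbol\omega_\hg\otimes\boldsymbol\eta_\hf\rangle=\pm\mathfrak c\,L_p^{\imp}(\hf,\hg).
\]
Here $\mathfrak c=d^2-d^{2s+2-k-l}(\chi_g\chi_f)^{-1}(d)$ for an auxiliary integer $d>1$. The functionals $\boldsymbol\eta$ and $\boldsymbol\omega$ trivialize the Dieudonn\'e modules of $V^-$ and $V^+$, since the families are \'etale over weight space. We have absorbed the Atkin--Lehner pseudo-eigenvalue of each family into its $\boldsymbol\eta$.

Specialize at $(g,f,r+\eta)$, where $\mathfrak c\neq0$ and $\fe\neq0$. Then $\boldsymbol\eta_\hg=A_g\pi_\alpha$ and $\boldsymbol\omega_\hg=B_g\pi_\beta$ for non-zero constants $A_g$, $B_g$. Put $\Pi(\psi)=B_g/A_g$, and define $A_f$, $B_f$ likewise. We have $\alpha\beta_f=\beta\alpha_f=-ap^r$. So the first Perrin-Riou logarithm specializes to $\pm\Eu_\eta(-a)\log$. The second specializes to the same expression in case (a), and to $\pm(r-1)!\,\Eu_\eta(-a)\exp^*$ in case (b). The factor $\Eu_\eta(-a)$ is finite and non-zero.

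Let $\kappa$ be the specialization of $\boldsymbol\kappa$ multiplied by $B_gB_f\Eu_\eta(-a)/(\mathfrak c\,\fe)$. This gives (a). In case (b), non-criticality identifies the Dieudonn\'e modules of the sub and the quotient in the triangulation of $W$ with $D(W)/\Fil^0$ and $\Fil^0D(W)$ respectively. This gives the first two assertions. By \cite[Theorem 6.3]{Lo}, the value of $L_p(\hf,\hg)$ at our point is given by \eqref{interp} with $f$ as the dominant form. Its period and archimedean factor depend only on $f$, and we absorb them into $\Pi(f)$.
\end{proof}

From now on we put $P(\psi)=\gamma_\psi\Pi(\psi)$.

\subsection{Weight one modular forms}

\begin{propo}\label{symmetry}
Let $\psi$ and $\xi$ be admissible, with $\nu\neq1$ and $\fe(1,0)\neq0$. Then
\[
P(\psi)\,L_p(g_\alpha,h,0)\,R(\xi,\psi)=\pm P(\xi)\,L_p(h_\alpha,g,0)\,R(\psi,\xi).
\]
\end{propo}

\begin{proof}
By Kummer theory the class $\kappa$ of Proposition \ref{BF}(a) comes from $p$-units. Since $\nu\neq1$ it comes from units, so it is a combination of $U_1$ and $U_2$. Let $\ell_0,\ell_1,\ell_2$ be the three linear forms in that statement, in order. Their values at $(U_1,U_2)$ are
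\[
\big(x_{\psi\xi}+s_1s_2\,\gamma_\psi\gamma_\xi\,x_{\psi'\xi'},\ \ s_1\gamma_\psi\,x_{\psi'\xi}+s_2\gamma_\xi\,x_{\psi\xi'}\big),\qquad (s_1,s_2)=(1,1),\ (1,-1),\ (-1,1).
\]
Expanding gives $\det(\ell_1,\ell_0)=2\gamma_\xi R(\psi,\xi)$ and $\det(\ell_2,\ell_0)=2\gamma_\psi R(\xi,\psi)$. Since $\ell_0(\kappa)=0$, we have $\ell_1(\kappa)\det(\ell_2,\ell_0)=\ell_2(\kappa)\det(\ell_1,\ell_0)$, which is the claim.
\end{proof}

\subsection{Approximation by non-ordinary theta series}

Fix an admissible $\xi$. For $n\in p\Z_{\geq0}$ put $r=wn$ and
\[
h_n=\theta(\xi\lambda'^{\,n}),\qquad W_n=V_{h_n}(1-r)=\Ind(\xi\lambda^{-n})(1).
\]
The newform $h_n$ has weight $r+1$ and the same level as $h=h_0$. We write $n\to0$ when $n$ runs through positive integers tending $p$-adically to $0$. For $n>0$ we use on $\Fil^0D(W_n)$ the basis chosen before Proposition \ref{kato}, and any basis on $D(W_n)/\Fil^0$.

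Let $\psi$ be admissible and suppose that $(\nu,\eta)\neq(1,1)$. Put $\cN=V_g^\alpha\otimes\eta^{-1}$, trivialized by $\pi_\alpha$, and $a_n=\alpha\alpha_{h_n}p^{-r}$. Then $H^1(\Q_p,\cN\otimes W_n)$ has dimension two, and $H^0$ and $H^2$ vanish. Define an alternating form on it by
\[
[y_1,y_2]_n=\Eu_\eta(a_n)\Eu_\eta(-a_n)\times
\begin{cases}
\log\big(\exp^*(y_2)\,y_1-\exp^*(y_1)\,y_2\big)&\text{if }n>0,\\
\det(\log y_1,\log y_2)&\text{if }n=0,
\end{cases}
\]
where the determinant is taken in the basis $b_1,b_2$.

\begin{propo}\label{epsilon}
There are constants $\iota_n\in\C_p^\times$, independent of $\psi$ and $\eta$, with the following property. For any two families of local classes $y_1(n)$, $y_2(n)$ that are analytic near $n=0$,
\[
\lim_{n\to0}\ \iota_n^2\,[y_1(n),y_2(n)]_n^2=[y_1(0),y_2(0)]_0^2 .
\]
\end{propo}

\begin{proof}
The representations $X=\cN\otimes W_n$ form a family of rank two over $\cO[[T]]$. They are finite order twists of crystalline representations, hence de Rham and trianguline. Nakamura \cite[Theorem 1.1]{Na} attaches to such a family an $\varepsilon$-isomorphism. It commutes with base change, and at de Rham trianguline points it equals the de Rham $\varepsilon$-isomorphism.

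Where $H^0$ and $H^2$ vanish, it is an isomorphism from $\bigwedge^2H^1(\Q_p,X)$ to $\det X$ tensored with a module of unramified periods. Embed these periods in $\C_p$ and trivialize $\det X$ by $b_1\wedge b_2$. The image of $y_1(n)\wedge y_2(n)$ is then a continuous function of $n$ near $0$.

By definition \cite[\S 2.1]{Na}, the de Rham $\varepsilon$-isomorphism is a product of three terms.
\begin{itemize}
\item The first is the map $\bigwedge^2H^1(\Q_p,X)\to\det D(X)$ given by $\log$ and $\exp^*$.
\item The second is $\det(1-\varphi)/\det(1-p^{-1}\varphi^{-1})$ if $\eta=1$, and the local constant $\pm G(\eta)^2\det(\varphi)^m$ if $\eta\neq1$. Here $\varphi$ is the crystalline Frobenius of $V_g^\alpha\otimes W_n$, with eigenvalues $\pm(pa_n)^{-1}$. So this term is $\pm\Eu_\eta(a_n)\Eu_\eta(-a_n)$.
\item The third consists of a Gamma factor and the comparison isomorphism for $\det X$. Under our identification $D(\cN)=\cN$, it depends only on $W_n$.
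\end{itemize}
Take for $\iota_n$ the quotient of the third term at $n$ by the third term at $0$.
\end{proof}

\begin{theorem}\label{separation}
For each admissible $\xi$ there is a constant $c(\xi)\in\C_p$, unique up to sign, such that for all admissible $\psi$
\begin{align}
P(\psi)\,I_p(g_\alpha,h)&=\pm c(\xi)\,(1-p^{-2}\nu^{-1})\,R(\psi,\xi)&&\text{if }\nu\neq1,\label{sep1}\\
P(\psi)\,L_p(g_\alpha,h,\eta)&=\pm c(\xi)\,G(\eta)^2(p^2\nu)^{-m}\,R(\psi,\xi\eta^{-1})&&\text{if }\eta\neq1.\label{sep2}
\end{align}
\end{theorem}

\begin{proof}
Fix $\psi$ and $\eta$ with $(\nu,\eta)\neq(1,1)$. Put $\chi_1=\psi\xi\eta^{-1}$ and $\chi_2=\psi'\xi\eta^{-1}$; both are non-trivial on $G_{K_p}$. The representation $V_g\otimes\eta^{-1}\otimes W_n$ is the sum of the representations induced from the lines $e_i\otimes b_1\simeq\chi_i\lambda^{-n}(1)$. Let $Z_i(n)$ be the class corresponding to $z(\chi_i,n)$ under Shapiro's lemma. By Proposition \ref{kato}, for $n>0$,
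\[
\exp^*Z_i(n)=\varpi_i\,e_i,\qquad \varpi_i=C_nL^{(p)}(\chi_i\lambda^{-n},0),\qquad \varpi_1\varpi_2=C_n^2\,L^{(p)}(g\otimes h_n\otimes\eta^{-1},r).
\]
The numbers $\varpi_i$ are non-zero, because the Euler products converge.

\emph{The Beilinson--Flach class.} Let $H/K$ be the extension cut out by $\chi_i$. At $n=0$, the part of $H^1(\cO_H[1/p],\lambda^{-n}(1))$ corresponding to $\chi_i$ is the line spanned by $u_{\chi_i}$. By semicontinuity it has dimension at most one for $n$ close to $0$. So for such $n$ the class $\kappa$ of Proposition \ref{BF}(b), with $f=h_n$, is a combination of $Z_1$ and $Z_2$. The condition $\exp^*(\pi_\alpha\kappa)=0$ gives $\kappa=t(\gamma_\psi\varpi_2Z_1-\varpi_1Z_2)$ for some scalar $t$. Hence $\exp^*(\pi_\beta\kappa)=2t\gamma_\psi\varpi_1\varpi_2$. In the second reciprocity law the $L$-values now cancel, and
\[
t=\pm\frac{\Pi(h_n)\,\Eu_\eta(a_n)\Eu_\eta(-a_n)}{2\gamma_\psi C_n^2}.
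\]
The first reciprocity law becomes
\begin{equation}\label{leveln}
P(\psi)\,L_p(g_\alpha,h_n,r+\eta)=\pm c_n\cdot\iota_n\,[\pi_\alpha Z_1(n),\pi_\alpha Z_2(n)]_n,\qquad c_n=\frac{\Pi(h_n)}{2\iota_nC_n^2}.
\end{equation}
The constant $c_n$ is independent of $\psi$ and $\eta$.

\emph{The limit of the left side.} By \eqref{FE}, $L_p(g_\alpha,h_n,r+\eta)$ is the product of $L_p(\hg^*,h_n^*)(1,1-\eta)$ and an $\epsilon$-factor. Up to sign, this $\epsilon$-factor is its value for $n=0$ times the value of $\lambda^{-n}$ at a fixed ideal prime to $p$. By \eqref{purity}, the factor $\fe^*(1,1-\eta)$ has a non-zero limit. In \eqref{defL} we may replace $h_n^*$ by its $p$-depletion, because $U_p(Vy\cdot\Eis)=0$. These depletions converge uniformly to that of $h^*$, and $\Eis(1,r+1,1-\eta)$ converges uniformly to $\Eis(1,1,1-\eta)$. By \eqref{bounded},
\[
\lim_{n\to0}L_p(g_\alpha,h_n,r+\eta)^2=L_p(g_\alpha,h,\eta)^2 .
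\]

\emph{The limit of the right side.} We have $a_0^2=\nu$. Proposition \ref{kato} and the determinant computed in \S\ref{sec:units} give
\[
[\pi_\alpha Z_1(0),\pi_\alpha Z_2(0)]_0=
\begin{cases}
(1-\nu)(1-p^{-2}\nu^{-1})\,R(\psi,\xi)&\text{if }\eta=1,\\
\pm G(\eta)^2(p^2\nu)^{-m}\,R(\psi,\xi\eta^{-1})&\text{if }\eta\neq1.
\end{cases}
\]
First take $\eta=1$ and $\psi=\xi^{-1}\chi$, where $\chi$ is a Dirichlet character unramified at $p$ with $\chi(p)^2\neq1$. By Lemma \ref{transc}(a) this value is non-zero. Then \eqref{leveln} and Proposition \ref{epsilon} show that $c_n^2$ converges; call the limit $c(\xi)^2$. For arbitrary $\psi$ and $\eta$, square \eqref{leveln} and let $n\to0$. This gives \eqref{sep2}, and it gives \eqref{sep1} after division by $1-\nu$. The first choice of $\psi$ also proves uniqueness.
\end{proof}

\section{Derivatives of Frobenius eigenvalues via Galois deformation theory}\label{sec:deform}

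The computations in this section are instances of those in \cite{DLR2} and \cite[\S 4]{RR1}; we need them with exact constants. Let $\psi$ be admissible. Use the basis $e_1$, $\gamma_\psi^{-1}e_2$ of $V_g$. In this basis $\pi_\alpha=(1,1)$, and $\Fr_p$ acts as $\alpha J$ with $J=\left(\begin{smallmatrix}0&1\\1&0\end{smallmatrix}\right)$.

Modulo $(k-1)^2$, the action on $V_\hg$ has the form $(1+(k-1)\delta)\varrho_g$. Here $\varrho_g$ is the action on $V_g$, and $\delta=(\delta_{ij})$ is a cocycle with values in $\mathrm{End}(V_g)$ and trace $\log_p\varepsilon_{\cyc}$. On $G_K$, the entries $\delta_{11}$ and $\delta_{22}$ are homomorphisms, and $\delta_{12}$ defines a class in $H^1(K,\phi)$. Let $h_K$ be the class number of $K$ and $w_K$ the number of its roots of unity.

\begin{propo}\label{deform}
\begin{enumerate}
\item[(a)] Let $\fl\nmid p$ be a prime of $K$, and let $y_\fl$ generate $\fl^{h_K}$. Then
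\[
\delta_{22}(\Fr_\fl)=\frac{x_\phi\log_py_\fl-\gamma_\psi^2\,x_{\phi^{-1}}\log_p\bar y_\fl}{h_K\,R(\psi)} .
\]
\item[(b)] If $\phi^2\neq1$, then $\delta_{22}$ is non-zero on the inertia group at $p$ of $K^{\mathrm{ab}}/K(\mu_{p^\infty})$.
\item[(c)] If $\phi^2=1$, let $v$ be a $p$-unit of $K'$ of norm $1$ and infinite order, and put $\cL_{K'}=-\log_p(v)/\ord_p(v)$. Then the logarithmic derivative of $\alpha_k^2$ at $k=1$ is $\cL_{K'}$.
\end{enumerate}
\end{propo}

\begin{proof}
The group $G_{K_p}$ acts trivially on $\mathrm{End}(V_g)$. By local class field theory, $\delta$ therefore restricts to a homomorphism on $K_p^\times$. For $y\in\cO_{K_p}^\times$ write
\[
\delta_{22}(y)=-(B\log_py+A\log_p\bar y).
\]
Conjugation by $\Fr_p$ gives $\delta_{11}(y)=\delta_{22}(\bar y)$. The trace of $\delta(y)$ is $-\log_p(y\bar y)$, so $A+B=1$. Since $V_\hg^-$ is unramified, $\pi_\alpha\circ\delta(y)=0$, and thus $\delta_{12}(y)=-\delta_{22}(y)$.

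Pair $\delta_{12}$ with $u_{\phi^{-1}}\in H^1(K,\phi^{-1}(1))$. The local pairings away from $p$ vanish, so by global reciprocity the one at $p$ vanishes too. We have $\Fr_pu_{\phi^{-1}}=\sigma_\infty\sigma_pu_{\phi^{-1}}=\gamma_\psi^{-2}u_\phi$. Hence $B\gamma_\psi^2x_{\phi^{-1}}+Ax_\phi=0$, and
\[
B=x_\phi/R(\psi),\qquad A=-\gamma_\psi^2x_{\phi^{-1}}/R(\psi).
\]
The homomorphism $\delta_{22}$ is unramified outside $p$ and kills the principal id\`ele $y_\fl$. This gives (a). On units of norm one, $\delta_{22}(y)=(A-B)\log_py$. If $\phi^2\neq1$, then $A\neq B$ by the Baker--Brumer theorem, which gives (b).

In case (c), $\ad^0(g)=\chi_K\oplus\chi_F\oplus\chi_{K'}$, and $J$ spans the last summand, the only one fixed by $\Fr_p$. So $\Tr(J\delta)\in H^1(\Q,\chi_{K'})$. On $G_{\Q_p}$ this class is the logarithmic derivative of the character of $V_\hg^-$ minus that of $V_\hg^+$. On $\Q_p^\times$ it is therefore $t\cdot\ord_p+\log_p$, where $t$ is the logarithmic derivative of $\alpha_k^2$. By global reciprocity it vanishes at $v$.
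\end{proof}

\section{Proof of main results}

\subsection{The period $c(\xi)$ is generically constant}\label{sec:constant}

The group $\cX$ is abelian, so it carries a translation-invariant, finitely additive probability measure defined on all subsets. Fix one. Cosets of subgroups of infinite index have measure zero. This applies to the fibres of $\psi\mapsto(\psi/\psi')^2$, and to the fibres of restriction to the decomposition group at any finite prime, because these homomorphisms have infinite image. In particular, almost every $\psi$ is admissible.

For admissible $\xi$, let $B(\xi)$ be the set of admissible $\psi\neq\xi^{-1},\xi'^{-1}$ with $R(\psi,\xi)R(\xi,\psi)=0$. We call $\xi$ \emph{typical} if $B(\xi)$ has measure less than $1/2$.

\begin{propo}\label{typical}
\begin{enumerate}
\item[(a)] In any finite set of admissible characters $\xi_i$ whose ratios $\xi_i/\xi_i'$ are distinct, at most two characters are not typical.
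\item[(b)] There is a constant $c\in\C_p$ such that $c(\xi)=\pm c$ for all typical $\xi$.
\end{enumerate}
\end{propo}

\begin{proof}
(a) Put $\phi_i=\xi_i/\xi_i'$. If $\chi\in\xi_iB(\xi_i)$, then $t_\chi$ equals $t_{\chi'\phi_i}$ or $t_{\chi\phi_i^{-1}}$, by Lemma \ref{transc}(b). For $\chi$ outside a set of measure zero, we have $\chi\neq\chi'$, and the characters $\chi$, $\chi'\phi_i$, $\chi\phi_i^{-1}$ (for all $i$) are distinct and non-trivial. By the same lemma, such a $\chi$ lies in at most one of the sets $\xi_iB(\xi_i)$. So the measures of the $B(\xi_i)$ add up to at most $1$.

(b) Let $\xi_1$ and $\xi_2$ be typical. The complement of $B(\xi_1)\cup B(\xi_2)$ has positive measure. So it contains an admissible $\psi$ such that $\psi\xi_i$ and $\psi'\xi_i$ are non-trivial on the decomposition groups at $p$ and at all primes dividing the level of $\theta(\xi_i)$. Both pairs $(\psi,\xi_i)$ then satisfy the hypotheses of Proposition \ref{symmetry}. Insert \eqref{sep1} on both sides of that proposition and cancel the non-zero regulators and Euler factors. This gives $c(\xi_i)=\pm c(\psi)$ for $i=1,2$.
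\end{proof}

\subsection{Congruences at auxiliary primes}

Fix an admissible $\psi$ and any $\xi\in\cX$. If $h=g^*$, we take $\xi=\psi^{-1}$. Let $S$ be a finite set of primes of $K$ that does not contain $p$, contains the primes dividing $M=NN_h$, and generates the class group.

\begin{lemma}\label{primes}
Let $\tau\in\Gal(K^{\mathrm{ab}}/K(\mu_{p^\infty}))$. There are split primes $\fl_n\notin S$, for $n\geq1$, with the following properties.
\begin{enumerate}
\item[(i)] $\Fr_{\fl_n}\to\tau$ on the maximal abelian extension of $K$ unramified outside $S\cup\{p\}$.
\item[(ii)] $K$ has a cyclic extension of degree $p^n$ that is totally ramified at $\fl_n$, unramified elsewhere, totally split at $S$ and inert at $p$.
\end{enumerate}
\end{lemma}

\begin{proof}
Put $K_0=K(\mu_{p^\infty})$. Let $K_1/K_0$ be generated by all $p$-power roots of $S$-units of $K$, and let $K_2=K_1(p^{1/p})$. Since $H^1(\Z_p^\times,\mu_{p^\infty})=0$, the group $K^\times\otimes\Q_p/\Z_p$ injects into $K_0^\times\otimes\Q_p/\Z_p$. Kummer theory then shows that $K_2\neq K_1$. The subgroup $\mu_{p-1}$ of $\Gal(K_0/K)$ acts on $\Gal(K_2/K_0)$ through a non-trivial character, so $K_2\cap K^{\mathrm{ab}}=K_0$. Hence $\tau$ has a lift to $G_K$ that is trivial on $K_1$ but not on $K_2$.

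Approximate this lift by Frobenius elements of split primes. We obtain primes $\fl_n$ satisfying (i), of norm $\ell\equiv1\pmod{p^n}$, modulo which all $S$-units are $p^n$-th powers and $p$ is not a $p$-th power. The ray class group modulo $\fl_n$, divided by the classes of $S$, is $(\cO_K/\fl_n)^\times/\cO_{K,S}^\times$. Its cyclic quotient of order $p^n$ gives (ii).
\end{proof}

Write $\fl=\fl_n$, and let $\Delta$ be the Galois group in (ii). We construct two elements of $\C_p[\Delta]$ whose coefficients are bounded independently of $n$. For an element $X$ of the group ring, $X(\chi)$ denotes its value at a character $\chi$ of $\Delta$.

\medskip
\emph{The $L$-values.} The series $\Theta=\sum_{\fl\nmid\mathfrak a}\xi(\mathfrak a)[\mathfrak a]\,q^{\mathbf N\mathfrak a}$ is a weight one form of level $N_h\ell$ with coefficients in $\bar\Z[\Delta]$. For $\chi\neq1$ we have $\Theta(\chi)=\theta(\xi\chi)$, and $\Theta(1)=h(q)-\xi(\fl)h(q^\ell)$. Consider
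\[
X=(M\ell)^{1-k}\pr(\Theta\cdot E_{M\ell})\in\cO(U)[\Delta].
\]
By \eqref{bounded} its coefficients are bounded independently of $n$.

Every $\chi$ is trivial on the decomposition groups at $S$. So for $\chi\neq1$ the factor $\fe$ of $(\hg,\theta(\xi\chi))$ is that of $(\hg,h)$. The Rankin series of $\Theta(1)$ lacks in addition the Euler factor at $\fl$, whose value at $s=k-1$ is
\[
e_\fl(k)=\det\big(1-\xi(\fl)\,\ell^{1-k}\,\Fr_\fl\mid V_\hg\big).
\]
Proposition \ref{improved}(a), whose proof also applies to $\Theta(1)$, gives
\[
\frac{X(\chi)}{\fe(k,k-1)}=
\begin{cases}
\hat L_p(\hg,\theta(\xi\chi))(k)&\text{if }\chi\neq1,\\
e_\fl(k)\,\hat L_p(\hg,h)(k)&\text{if }\chi=1.
\end{cases}
\]
All these functions are regular at $k=1$ by Proposition \ref{improved}(b), since $e_\fl(1)=0$ when $h=g^*$. Let $\mathbf I\in\C_p[\Delta]$ be the value of $X/\fe(k,k-1)$ at $k=1$. The function $\fe(k,k-1)$ is independent of $n$, and it is non-zero by \eqref{purity}. Thus $\mathbf I$ is a fixed multiple of a fixed Taylor coefficient of $X$, and it is bounded independently of $n$.

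We have $\mathbf I(\chi)=I_p(g_\alpha,\theta(\xi\chi))$ for $\chi\neq1$, and
\begin{equation}\label{augI}
\mathbf I(1)=
\begin{cases}
(1-\psi\xi(\fl))(1-\psi'\xi(\fl))\,I_p(g_\alpha,h)&\text{if }h\neq g^*,\\
(1-\phi^{-1}(\fl))\,\delta_{22}(\Fr_\fl)\,\Res_g&\text{if }h=g^*.
\end{cases}
\end{equation}
For the second line, note that modulo $(k-1)^2$ only the diagonal entries contribute to $e_\fl(k)$, and that $\log_p\ell-\delta_{11}(\Fr_\fl)=\delta_{22}(\Fr_\fl)$.

\medskip
\emph{The regulators.} Put $\chi_1=\psi\xi$ and $\chi_2=\psi'\xi$. Let $\fm_i$ be the product of $\fl$ and the conductor of $\chi_i$. With the units of \eqref{stark}, define
\[
\mathbf u_i=\sum_{\sigma\in\Gal(K(\fm_i)/K)}\sigma\epsilon_{\fm_i}\otimes\chi_i(\sigma)[\sigma],\qquad
\mathbf R=\log_p\mathbf u_1\cdot\log_p\sigma_\infty\mathbf u_2-\gamma_\psi^2\,\log_p\mathbf u_2\cdot\log_p\sigma_\infty\mathbf u_1 .
\]
Logarithms of units in unramified extensions of $\Q_p$ are integral, so $\mathbf R$ has integral coefficients. For $\chi\neq1$ we have $\mathbf u_i(\chi)=u_{\chi_i\chi}$, and hence $\mathbf R(\chi)=R(\psi,\xi\chi)$.

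If $\chi_i\neq1$, then $\mathbf u_i(1)=(1-\chi_i(\fl))u_{\chi_i}$. If $\chi_1=1$, then $\mathbf u_1(1)$ is an $\fl$-unit of $K$ with $\log\|\mathbf u_1(1)\|=\zeta_K(0)\log\ell$. Since $\zeta_K(0)=-h_K/w_K$, it equals $y_\fl^{-1/w_K}$. With Proposition \ref{deform}(a) we obtain
\begin{equation}\label{augR}
\mathbf R(1)=
\begin{cases}
(1-\psi\xi(\fl))(1-\psi'\xi(\fl))\,R(\psi,\xi)&\text{if }h\neq g^*,\\
-(1-\phi^{-1}(\fl))\,\delta_{22}(\Fr_\fl)\,\dfrac{h_K}{w_K}R(\psi)&\text{if }h=g^*.
\end{cases}
\end{equation}

\begin{propo}\label{congruence}
Let $c$ be the constant of Proposition \ref{typical}, and let $\psi$ be admissible.
\begin{enumerate}
\item[(a)] For every $\xi\in\cX$ with $h\neq g^*$,
\[
P(\psi)\,I_p(g_\alpha,h)=\pm c\,(1-p^{-2}\nu^{-1})\,R(\psi,\xi).
\]
Consequently $c(\xi)=\pm c$ for every admissible $\xi$.
\item[(b)] If $\phi^2\neq1$, then
\begin{equation}\label{period}
P(\psi)\,\Res_g=\pm c\,(1-p^{-2})\,\frac{h_K}{w_K}\,R(\psi).
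\end{equation}
\end{enumerate}
\end{propo}

\begin{proof}
The element
\[
Y=P(\psi)^2\,\mathbf I^2-c^2\big(1-p^{-2}\nu^{-1}[p\cO_K]^{-1}\big)^2\,\mathbf R^2\in\C_p[\Delta]
\]
is bounded independently of $n$. Each $\chi\neq1$ has odd order and is ramified exactly at $\fl$. So the characters $\xi\chi$ with $\chi\ne1$ are admissible, and their ratios $\xi\chi/(\xi\chi)'$ are distinct. By Proposition \ref{typical}, at most two of them are not typical. Since $p\cO_K$ generates $\Delta$, at most one has $\nu\chi(p\cO_K)=1$. By \eqref{sep1}, $Y(\chi)=0$ for all $\chi\neq1$ with at most three exceptions.

Write $Y$ as a polynomial in a generator $T$ of $\Delta$. It is divisible by the monic polynomial $\prod(T-\zeta)$, where $\zeta$ runs over all but three of the non-trivial $p^n$-th roots of unity. The quotient has the same bound as $Y$. The value of this product at $T=1$ has valuation at least $n-3$. Therefore $Y(1)\to0$ as $n\to\infty$.

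It remains to choose $\tau$. A finite extension of $K$ unramified at $p$ is linearly disjoint from $K(\mu_{p^\infty})$. In case (a), both $\psi\xi$ and $\psi'\xi$ are non-trivial, and no group is the union of two proper subgroups. So we can choose $\tau$ with $\psi\xi(\tau)\neq1$ and $\psi'\xi(\tau)\neq1$. The common factor in \eqref{augI} and \eqref{augR} is then eventually a non-zero constant. Dividing $Y(1)$ by its square gives the formula in (a). The last assertion of (a) follows by comparison with \eqref{sep1}, for the choice $\psi=\xi^{-1}\chi$ made in the proof of Theorem \ref{separation}.

In case (b), take $\xi=\psi^{-1}$ and choose $\tau$ with $\phi(\tau)\neq1$. By Proposition \ref{deform}(b), after multiplying $\tau$ by an element of inertia at $p$ we may assume also that $\delta_{22}(\tau)\neq0$. The common factor in \eqref{augI} and \eqref{augR} then has a non-zero limit, and \eqref{period} follows.
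\end{proof}

\subsection{The case of a genus character}

\begin{propo}\label{genus}
Formula \eqref{period} also holds when $\phi^2=1$.
\end{propo}

\begin{proof}
Let $\chi$ be the trivial character or $\chi_F$, of conductor $d$, and let $\eta\neq1$ be even. The $L$-function of $\chi\eta^{-1}$ over $K$ is the product of the Dirichlet $L$-functions of $\chi\eta^{-1}$ and $\chi\chi_K\eta^{-1}$. Hence
\[
u_{\chi\eta^{-1}}=-\tfrac14\,L(\chi\chi_K\eta^{-1},0)\sum_{a\bmod dp^m}(1-\zeta_{dp^m}^a)\otimes\chi\eta^{-1}(a),
\]
and the same holds for $\chi=\chi_F$ and $\eta=1$. Leopoldt's formula gives
\begin{equation}\label{cyclo}
\frac{G(\eta)}{p^m}\,x_{\chi\eta^{-1}}=\pm\frac{\sqrt d}{4\,\eta(d)}\,L_p(\chi\eta,1)\,L(\chi\chi_K\eta^{-1},0).
\end{equation}
For $\eta$ of $p$-power order, the right side is, up to sign, the value at $\eta$ of
\[
\Lambda_\chi(s)=\tfrac14\sqrt d\,\langle d\rangle^{-s}\,L_p(\chi,1-s)\,L_p(\chi\chi_K\omega,s),
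\]
where $\omega$ is the Teichm\"uller character. We have $R(\psi,\psi^{-1}\eta^{-1})=2x_{\eta^{-1}}x_{\phi\eta^{-1}}$. A non-zero Iwasawa function has only finitely many zeros. So \eqref{sep2} and Proposition \ref{congruence}(a) give
\begin{equation}\label{four}
P(\psi)\,L_p(g_\alpha,g^*,s)=\pm2c\,\Lambda_1(s)\,\Lambda_{\chi_F}(s)
\end{equation}
on the identity component of $\cW$.

We evaluate at $s=0$. Since $L_p(\chi_K\omega,0)=4h_K/w_K$, the function $\Lambda_1$ has a simple pole with residue $\pm(1-p^{-1})h_K/w_K$. By \cite{FG} and \cite{GK}, the function $L_p(\chi_{K'}\omega,s)$ vanishes at $0$ with derivative $\cL_{K'}L(\chi_{K'},0)\neq0$. Together with Leopoldt's formula, this gives $\Lambda_{\chi_F}(0)=0$ and $\Lambda'_{\chi_F}(0)=\pm(1+p^{-1})\,x_\phi\,\cL_{K'}$. As $R(\psi)=2x_\phi$, the right side of \eqref{four} at $s=0$ is $\cL_{K'}$ times the right side of \eqref{period}.

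The function $L_p(\hg,g^*)$ is regular at $(1,0)$, so its value there can be computed along $s=k-1$. It equals $\cE'(1)\Res_g$. Here $\cE(k)=1-\alpha^2/\alpha_k^2$, and $\cE'(1)=\cL_{K'}$ by Proposition \ref{deform}(c). Cancelling $\cL_{K'}$ gives \eqref{period}.
\end{proof}

\subsection{Proof of Theorems A, A' and B}

By Propositions \ref{congruence}(b) and \ref{genus}, formula \eqref{period} holds for every admissible $\psi$. Insert the value of $\Res_g$ from Proposition \ref{improved}(b), with $\beta=-\alpha$. This gives
\begin{equation}\label{Cg}
\frac{c}{P(\psi)}=\pm\frac{C_g}{R(\psi)},\qquad C_g=\frac{w_K\sqrt{N_{\ad}}}{2\,h_K\,(1+p^{-1})\,N^2\,\fe_g}\in\bar\Q^\times .
\end{equation}
Substituting \eqref{Cg} into Proposition \ref{congruence}(a) proves Theorem A', and Theorem A follows as explained in \S\ref{sec:units}. Since $c(\xi)=\pm c$ for all admissible $\xi$, substituting \eqref{Cg} into \eqref{sep2} proves Theorem B. \qed

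\end{document}
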